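# The Higgs pole of the two-dimensional O(N) model at order 1/N, from weak coupling to the quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the scalar susceptibility and the Higgs pole of the relativistic O($N$) model in two spatial dimensions in closed form, at next-to-leading order in $1/N$ and for every value of the quartic coupling. This order was previously known only in the scaling limit, and largely numerically. At $N=\infty$ the Higgs mode stops oscillating above a finite coupling. We show that the $1/N$ correction removes this transition: the real part of the pole is positive at every coupling, and is of order $N^{-1/2}$ where the transition used to be. In the scaling limit we give the pole in units of the stiffness, its leading correction to scaling, and the full scaling function. We also correct the sign of the published $1/N$ term in the decay rate.

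## I. Introduction

The ordered phase of the relativistic O($N$) model has $N-1$ Goldstone modes and an amplitude (Higgs) mode that decays into them. In two spatial dimensions this decay becomes a strong-coupling problem near the quantum critical point [1]. The mode is best seen in the response of $\phi_\alpha^2$ [2], which has been measured near the superfluid–insulator transition of ultracold bosons [3].

Podolsky and Sachdev [4] computed this response to order $1/N$ in the scaling limit. They found that its pole, purely imaginary at $N=\infty$, acquires a real part. They obtained that real part analytically, and the decay rate and line shape by numerical integration. A Higgs peak at small $N$ has been found by Monte Carlo simulation [5–7] and by the nonperturbative renormalization group [8]. The mode has also been studied in $4-\epsilon$ dimensions [9], and at two loops for $N=2$ [10].

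The crossover between the sharp weak-coupling mode and the scaling limit is known at $N=\infty$ [2,11]. There the pole reaches the imaginary axis at a finite coupling and then stays on it [11]. To our knowledge, the $1/N$ correction at general coupling has been computed only in four spacetime dimensions, numerically [12]. Here we solve the problem analytically in three.

We work at $T=0$ with the action

$$
\mathcal S=\int d^3x\left[\tfrac12(\partial\phi_\alpha)^2+\frac{u}{2N}\left(\phi_\alpha^2-N/g\right)^2\right].
\tag{1.1}
$$

The scalar susceptibility $S(p)$ is $1/N$ times the connected correlator of $\phi_\alpha^2$. Real frequencies correspond to $p=-i\omega$. We trade $g$ for the exact stiffness $\rho_s$ and define

$$
m=\frac{16\rho_s}{N},\qquad U=\frac u4,\qquad p^2+Up+Um=(p+a)(p+b),\qquad r=\frac ab .
\tag{1.2}
$$

For $U>4m$ we take $0<a<b$. For $U<4m$ we take $b=a^*$ with $\operatorname{Im}a>0$. The $N=\infty$ Higgs pole is at $\omega=-ia$. As $U/m$ grows, $r$ moves along the upper unit semicircle from $-1$ to $1$, and then along the real axis to the scaling limit $r=0$.

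Our main results are the closed form of $S(p)$ in Eqs. (2.7) and (3.4), and the pole position

$$
\omega_H=-\frac{iU}{2}+\left[Um-\frac{U^2}{4}+\frac{Ua\,h(r)}{N}\right]^{1/2}.
\tag{1.3}
$$

The function $h$ is given in Eq. (4.1), and the root has positive real part. The error is $O(1/N^2)$ at fixed $U\ne4m$, and $O(1/N)$ near $U=4m$. This formula has three consequences.

First, the mode oscillates throughout the range $U>4m$, where it is purely relaxational at $N=\infty$:

$$
\operatorname{Re}\omega_H=\frac{16a}{\pi N}\left(\frac{1+r}{1-r}\right)^2\left[\frac{\sinh^{-1}r}{r\sqrt{1+r^2}}-\tau\right]>0,
\qquad \tau\equiv\frac{\ln(1+\sqrt2)}{\sqrt2}.
\tag{1.4}
$$

Second, at $U=4m$ the correction is of order $N^{-1/2}$:

$$
\omega_H=2m\left[-i+\sqrt{\frac{2h_1}{N}}\right],\qquad
h_1=6-\frac{80}{3\pi^2}+\frac{16i}{\pi}(3\tau-1),
\tag{1.5}
$$

with $\sqrt{2h_1}\simeq2.970+1.491i$.

Third, the universal pole of the scaling limit is

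$$
\omega_*=-i\,\frac{16\rho_s}{N}\left(1+\frac{h_0}{N}\right),\qquad
h_0=4-\frac{136}{9\pi^2}+\frac{16i}{\pi}(1-\tau).
\tag{1.6}
$$

Its real part is that of Ref. [4]. In units of the gap $\Delta$ at the mirror point in the symmetric phase,

$$
\frac{\omega_*}{\Delta}=-\frac{4i}{\pi}+\frac{2.44322-2.46531\,i}{N}.
\tag{1.7}
$$

Reference [4] quotes $+2.46531\,i$. We will see that its own intermediate results give the minus sign.

Section II sets up the expansion. Section III computes the susceptibility, and Section IV locates the pole. The appendices contain the integrals and limiting expansions.

## II. General formalism

We decouple the quartic term with a field $V$, so that the Lagrangian becomes

$$
\tfrac12(\partial\phi_\alpha)^2+\tfrac12V(\phi_\alpha^2-N/g)-\frac{NV^2}{8u}.
$$

Writing the connected correlator as $\langle VV\rangle=-\mathcal D/N$, we have $S=1/u-\mathcal D/(4u^2)$ [4].

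Let $\sqrt N\sigma$ be the exact condensate. Integrating out all $N$ components at nonzero momentum gives

$$
\mathcal S_{\rm eff}=\frac N2\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\operatorname{Tr}(\tilde GV)^n-N\int d^3x\left(\frac V{2g}+\frac{V^2}{8u}\right),
\tag{2.1}
$$

where $\tilde G(\mathbf l)=1/l^2+\sigma^2(2\pi)^3\delta(\mathbf l)$. Each trace contains at most one delta function. Terms that force a $1/l^2$ line to zero momentum are omitted, because $\sigma$ is exact.

At leading order $m=16\sigma^2$, and $\mathcal D$ equals

$$
D(k)=16k^2d(k),\qquad d(k)=\frac{1}{m+k+k^2/U}=\frac{c}{k+a}-\frac{c}{k+b},\qquad c=\frac{1+r}{1-r}.
\tag{2.2}
$$

We write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, $q=|\mathbf k+\mathbf p|$, $\ell=-\ln r$, and $I=\int_0^\infty d(k)\,dk=c\ell$.

Stationarity in $\sigma$ fixes $\langle V\rangle=-N^{-1}\int_{\mathbf k}D(k)/k^2$. The inverse Goldstone propagator is therefore $p^2+N^{-1}\int_{\mathbf k}D(k)(q^{-2}-k^{-2})$. Its $p^2$ coefficient gives

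$$
\rho_s=N\sigma^2\left(1+\frac{8I}{3\pi^2N}\right).
\tag{2.3}
$$

We need three massless loop integrals [13], which are collected in Appendix A of Ref. [4]. The triangle equals $1/(8pkq)$. The two boxes are

$$
\begin{aligned}
K_x&=\int_{\mathbf l}\frac{1}{l^2(\mathbf l+\mathbf p)^2(\mathbf l+\mathbf p+\mathbf k)^2(\mathbf l+\mathbf k)^2}
=\frac{|\mathbf k-\mathbf p|^{-1}-|\mathbf k+\mathbf p|^{-1}}{8pk\;\mathbf p\cdot\mathbf k},\\
K_s&=\int_{\mathbf l}\frac{1}{l^4(\mathbf l+\mathbf p)^2}\left[\frac1{(\mathbf l+\mathbf k)^2}-\frac1{k^2}\right]
=\frac{\mathbf p\cdot\mathbf k}{8p^3k^3|\mathbf k-\mathbf p|}.
\end{aligned}
\tag{2.4}
$$

Including the condensate terms, the cubic vertex of Eq. (2.1) is $NT$, where

$$
T=\frac{W(k,q)}{16p^2k^2q^2},\qquad W(k,q)=2pkq+m(p^2+k^2+q^2).
\tag{2.5}
$$

At order $1/N$ there is one bubble with two cubic vertices. The quartic vertex has four adjacent and two crossed contractions, and $\langle V\rangle$ subtracts each self-energy insertion at zero momentum. Hence

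$$
\begin{aligned}
\frac1{\mathcal D(p)}={}&\frac1{16p}+\frac{\sigma^2}{p^2}+\frac1{4u}+\frac1{2N}\int_{\mathbf k}T^2D(k)D(q)\\
&-\frac1N\int_{\mathbf k}D(k)\left[\frac{K_x}2+K_s+\sigma^2\left(\frac{2}{p^2k^2q^2}+\frac1{k^4q^2}+\frac{q^{-2}-k^{-2}}{p^4}\right)\right].
\end{aligned}
\tag{2.6}
$$

The first $\sigma^2$ term comes from the crossed contractions, and the other two from the adjacent ones. At finite $u$ all the integrals converge after angular averaging.

We eliminate $\sigma^2$ with Eq. (2.3), and define $R$ by $16p^2/\mathcal D=1/d(p)+R(p)/N$. Then

$$
S(p)=\frac1{4U}-\frac{p^2}{4U^2}\left[d(p)-\frac{d(p)^2R(p)}{N}\right]+O(1/N^2).
\tag{2.7}
$$

## III. Spectral functions in the Goldstone phase

### A. Computation of $R$

For an integrand that depends only on $k$ and $q$,

$$
\int_{\mathbf k}=\frac1{4\pi^2p}\iint kq\,dk\,dq ,
$$

where the region is $|k-q|\le p\le k+q$. We use this for the bubble and the condensate terms. The angular averages of $K_s$ and $K_x$ are in Appendix A. With $e(k)=d(k)/k$, Eq. (2.6) becomes

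$$
\begin{aligned}
R={}&\frac{2}{\pi^2p^3}\iint H\,dk\,dq-\frac{16}{3\pi^2}\left[\frac1{p^2}\int_0^pk^3d(k)\,dk+p\int_p^\infty d(k)\,dk+\frac{mI}2\right]\\
&-\frac{16}{\pi^2}\int_0^\infty k^2d(k)\frac{\sinh^{-1}(k_</k_>)}{\sqrt{k^2+p^2}}\,dk,\\
H={}&W^2e(k)e(q)-\left\{m\,e(k)\left[\frac{(p^2+k^2)^2}{q}-k^2q\right]+(k\leftrightarrow q)\right\}.
\end{aligned}
\tag{3.1}
$$

Here $k_<$ and $k_>$ are the smaller and larger of $k$ and $p$. We have symmetrized the condensate terms. This leaves no surface term, since they are $O(1/k)$ on a strip of finite width.

The function $H$ is rational, so it can be reduced by partial fractions. Write

$$
e(k)=\sum_{i=0}^2\frac{e_i}{k+m_i},\qquad (m_i)=(0,a,b),\qquad (e_i)=\left(\frac1m,-\frac ca,\frac cb\right).
$$

The polynomial part of $W^2e(q)$ in $q$ is $Q(k,q)=mU[m(q-U)+4pk]$. Decomposing first in $q$ and then in $k$ gives

$$
W^2e(k)e(q)=\sum_{i,j=0}^2\frac{e_ie_jW(-m_i,-m_j)^2}{(k+m_i)(q+m_j)}+Q(k,q)e(k)+Q(q,k)e(q).
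\tag{3.2}
$$

Since $W(k,0)=m(p^2+k^2)$, the term $m\,e(k)(p^2+k^2)^2/q$ equals the $j=0$ part of this sum plus $Q(0,k)/(mq)$. The subtractions in $H$ thus remove all terms with $i=0$ or $j=0$, and remove $i=j=0$ twice. Using $1-md(k)=(k+k^2/U)d(k)$ in what remains, we get

$$
H=-\frac{p^4}{kq}+\sum_{i,j=1}^2\frac{e_ie_jW(-m_i,-m_j)^2}{(k+m_i)(q+m_j)}+\Big\{mU\,d(k)(U+4p+k-q)+(k\leftrightarrow q)\Big\}.
\tag{3.3}
$$

The first term is integrated with $\iint dk\,dq/(kq)=\pi^2/2$. The term in braces integrates to

$$
E=4ab\left[\int_0^pk(k+U+3p)\,d(k)\,dk+p(U+4p)\int_p^\infty d(k)\,dk\right].
$$

Only two non-elementary functions occur:

$$
L(y)=-2\int_0^y\frac{\ln t\,dt}{1-t^2},\qquad
J(z)=\int_0^1f(t)\left[\frac1{1+zt}+\frac1{t+z}\right]dt,\qquad f(t)=\frac{\sinh^{-1}t}{\sqrt{1+t^2}}.
$$

Both are analytic off the negative real axis, and both reduce to dilogarithms. Appendix A shows this, and also that

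$$
B_{ab}\equiv\iint\frac{dk\,dq}{(k+a)(q+b)}=L\!\left(\frac{p+a}b\right)+L\!\left(\frac{p+b}a\right)-\frac{\pi^2}2 .
$$

In the last integral of $R$ we use $k^2d=U+ca^2/(k+a)-cb^2/(k+b)$. We set $k=pt$ for $k<p$ and $k=p/t$ for $k>p$. Because $J(0)=\pi^2/8$, the integral equals $\pi^2U/8+c[aJ(p/a)-bJ(p/b)]$.

Collecting terms,

$$
R(p)=-p-2U+\frac{2(\mathcal B+E)}{\pi^2p^3}-\frac{16A}{3\pi^2}-\frac{16c}{\pi^2}\left[aJ\!\left(\frac pa\right)-bJ\!\left(\frac pb\right)\right].
\tag{3.4}
$$

With $\lambda_a=\ln(1+p/a)$ and $\lambda_b=\ln(1+p/b)$, the ingredients are

$$
\begin{aligned}
\mathcal B&=\frac{w_a^2B_{aa}+w_b^2B_{bb}-2ab\,w^2B_{ab}}{(b-a)^2},\\
w_a&=b(p^2+2a^2)+2aUp,\qquad w_b=a(p^2+2b^2)+2bUp,\qquad w=p^2+2Up+a^2+b^2,\\
E&=4ab\Big\{Up+c\big[p(U+4p)\ell-(p+a)(b+4p)\lambda_a+(p+b)(a+4p)\lambda_b\big]\Big\},\\
A&=\frac U2-\frac{U^2}p+c\left(p+\frac m2\right)\ell-\frac c{p^2}\big[(p^3+a^3)\lambda_a-(p^3+b^3)\lambda_b\big].
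\end{aligned}
\tag{3.5}
$$

Thermodynamics provides a check. Equation (2.1) implies $\partial\langle V\rangle/\partial g^{-1}=-\mathcal D(0)/2$, which requires

$$
\lim_{p\to0}p^2R=\frac{16m^2}{\pi^2}\int_0^\infty k^2d(k)^2dk=\frac{16m^2c^2}{\pi^2}\left[U-\frac{2ab\,\ell}{b-a}\right].
$$

Equation (3.4) has this limit.

### B. The scaling function

Set $a=1$ and let $b\to\infty$, so that $m\to1$. Write $x=1+p$ and $\kappa=64/(3\pi^2)$. The expansions in Appendix B give

$$
R=R_*+\frac{16(b+5-2\ell)}{\pi^2p^2\,d(p)^2}-\frac{\kappa\ell+1+376/(9\pi^2)}{d(p)}+o(1).
\tag{3.6}
$$

In Eq. (2.7) the second term adds a constant to $S$, and the third changes its normalization. To order $1/N$ the universal part of $S$ is therefore proportional to $-p^2/(x+R_*/N)$, where

$$
\begin{aligned}
R_*=3+\frac1{\pi^2}\Big\{&\frac{(x^2+1)^2\,[4L(x)-\pi^2]}{p^3}+\frac{8x\,(2p^3+17p^2+16p+10)}{3p^3}\ln x\\
&+16p\ln p-16J(p)-\frac{472}9-\frac{80}p-\frac{128}{3p^2}\Big\}.
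\end{aligned}
\tag{3.7}
$$

The apparent poles at $p=0$ cancel, leaving

$$
R_*=1+\frac{272}{9\pi^2}+\frac{88p}{3\pi^2}+\left(1+\frac{2384}{225\pi^2}\right)p^2+\frac{32}{3\pi^2}p^3\ln p+O(p^3).
\tag{3.8}
$$

At large $p$, $R_*=p(1+\kappa\ln p)+O(\ln p)$.

To the same order, the spectral function can be written as

$$
S''(\omega)\propto\frac{\omega^3}{1+\omega^2}\,e^{F(\omega)/N},\qquad
F=-\frac{2\omega\operatorname{Re}R_*+(1-\omega^2)\operatorname{Im}R_*}{\omega(1+\omega^2)},
\tag{3.9}
$$

with $R_*$ evaluated at $p=-i\omega$. At large frequency $F=-1-\kappa\ln\omega+o(1)$. This gives the required power $\omega^{3-2/\nu}$ with $\nu=1-32/(3\pi^2N)$.

The function $\omega F'(\omega)$ is continuous, and tends to $0$ and $-\kappa$ at the two ends of the frequency axis. It is therefore bounded. The logarithmic slope of Eq. (3.9) is $1+2/(1+\omega^2)+\omega F'/N$, so for large $N$ it is positive at every frequency.

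By contrast, the truncation $1+F/N$ eventually turns negative, as noted in Ref. [4]. At large $N$ the resulting maximum is an artifact of expanding the power law. This agrees with the absence of a resonance for $N\ge4$ in Ref. [8]. It does not bear on the peaks found numerically at $N=2,3$.

## IV. The Higgs pole

### A. Computation of $h$

The pole solves $(p+a)(p+b)+UR(p)/N=0$. We reach it by rotating $p$ clockwise at small $|p|$, and then moving out along the ray to $e^{-i\pi}a$. Replacing $R(p)$ by $R(-a)\equiv a\,h(r)$ gives Eq. (1.3).

At $p=-a$ we have $w_a=a^2(b-2a)$, $w_b=a^2(a-2b)$ and $w=b(b-2a)$. The bubbles become

$$
B_{aa}=-\frac{\pi^2}2,\qquad B_{bb}=2L(1-r)-\frac{\pi^2}2,\qquad B_{ab}=-L\!\left(\frac r{1-r}\right).
$$

The terms containing $\lambda_a$ vanish, and Eq. (3.4) gives

$$
\begin{aligned}
\pi^2h(r)={}&\pi^2\left[4-\frac2r+\frac{2r}{(1-r)^2}\right]\\
&-\frac4{(1-r)^2}\left[(2-r)^2L(1-r)+\frac{(1-2r)^2}{r^3}L\!\left(\frac r{1-r}\right)\right]\\
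&+\frac8{3r^2}\left[(1+r)(1-3r)-\frac{(1+r)(2-7r+2r^2)}r\ln(1-r)-\frac{3-6r-8r^2+2r^3}{1-r}\ln r\right]\\
&+16\,\frac{1+r}{1-r}\left[\frac{J(e^{-i\pi}r)}r-i\pi\tau\right].
\end{aligned}
\tag{4.1}
$$

We have used $J(e^{-i\pi})=i\pi f(1)=i\pi\tau$. Its real part vanishes because the two fractions in $J$ cancel at $z=-1$.

For $0<r<1$ the first three lines are real. In the fourth, the pole of $1/(t-r-i0)$ gives $\operatorname{Im}J=\pi f(r)$. Thus

$$
\operatorname{Im}h=\frac{16c}\pi\left[\frac{f(r)}r-f(1)\right].
\tag{4.2}
$$

This is strictly positive, because $(\sinh^{-1}r)/r$ and $(1+r^2)^{-1/2}$ are both positive and strictly decreasing. Expanding Eq. (1.3) gives $\omega_H=-ia(1+ch/N)$, which proves Eq. (1.4).

Since $J$ arises only from $K_x$, the oscillation in this regime is due entirely to the exchange of $V$ between the two Goldstone bosons in a loop.

### B. The neighborhood of $U=4m$

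Here the shift of the pole is as large as its distance from the logarithmic branch points at $p=-a$ and $p=-b$. To justify Eq. (1.3), we must show that $R$ has a bounded derivative in this region, uniformly as $b\to a$.

Set $a=1$ and $x=1+p$, and collect the coefficient of $\ln x$ in $\pi^2R$. The function $L(y)$ has logarithmic part $-2y\ln y+O(y^3\ln y)$. Also $w_a=b-2+2x+bx^2$ and $w=b(b-2+2x)+x^2$. Up to $O(x^3)$ there are three contributions:

- From $\mathcal B+E$: $\;8cx\,p^{-3}\big[(b-2+2x)^2-b(b+4p)\big]=-32c(x+x^2)$.
- From $A$: $\;16c(p^3+1)/(3p^2)=16c(x+x^2)$.
- From $J$, using Eq. (A3): $\;16c(x+x^2)$.

These cancel. The full coefficient has at most a simple pole at $b=a$, because $w_a=aw$ there. The logarithmic part of $R$ consequently has the form

$$
\frac{G(p;a,b)\,(p+a)^3\ln(p+a)-G(p;b,a)\,(p+b)^3\ln(p+b)}{b-a},
$$

with $G$ analytic. This divided difference has a bounded $p$ derivative.

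The rest of $R$ is meromorphic, with a possible pole only at $b=a$. That pole is absent, since the continuation of the integrals (3.1) is finite at $b=a$ for $\operatorname{Im}p<0$. Hence $R(p)=R(-a)+O(|p+a|)$ uniformly.

Now let $r=1-\delta$ with $\delta\to0$. The lines of Eq. (4.1) tend to

$$
\begin{aligned}
\text{lines 1 and 2:}&\quad 6\pi^2-24+16\ln\delta,\\
\text{line 3:}&\quad -\tfrac{104}3+16\ln\delta,\\
\text{line 4:}&\quad 32-32\ln\delta+16\pi i(3\tau-1).
\end{aligned}
$$

The logarithms cancel, and the sum is $\pi^2h_1$.

Since $\operatorname{Im}h_1>0$, the radicand in Eq. (1.3) has a positive imaginary part of order $1/N$ throughout a neighborhood of $U=4m$. It never vanishes, so there is no transition, and $\operatorname{Re}\omega_H>0$.

The shift of the pole is at most $O(N^{-1/2})$. Replacing $R(p)$ by $R(-a)$ therefore changes the radicand by $O(N^{-3/2})$, and the pole by $O(1/N)$. This establishes Eqs. (1.3) and (1.5).

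### C. Weak coupling

For $U\ll m$ we have $r\to-1+i0$. Using $L(-\tfrac12+i0)=-L(\tfrac12)+i\pi\ln3$, Eq. (4.1) gives $h=1+i(9\ln3+\tfrac43)/\pi$. Hence

$$
\omega_H\simeq\sqrt{Um}-\frac{U}{2\pi N}\left(9\ln3+\frac43\right)-\frac{iU}2\left(1-\frac1N\right).
\tag{4.3}
$$

Ordinary perturbation theory gives an independent check. With $M^2=4u\sigma^2$, the one-loop inverse longitudinal propagator is

$$
p^2+M^2-\frac{M^4}{2N\sigma^2}\left[\frac{N-1}{8p}+\frac9{4\pi p}\tan^{-1}\frac p{2M}\right].
$$

Its zero, expressed through $\rho_s$ by Eq. (2.3), is Eq. (4.3).

### D. Approach to the quantum critical point

For small $r$, Appendix B gives

$$
h(r)=h_0+r\,\big[1+2i\operatorname{Im}h_0-\kappa\ln r\big]+O(r^2\ln r).
\tag{4.4}
$$

Since $a=m(1+r)$ and $r\simeq m/U$, this proves Eq. (1.6). It also gives the leading correction to scaling,

$$
\frac{\omega_H}{\omega_*}\simeq1+\left[1+\frac{1+2\operatorname{Re}h_0+4i\operatorname{Im}h_0}N\right]\left(\frac mU\right)^{\varpi},
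\qquad \varpi=1-\frac{64}{3\pi^2N}.
\tag{4.5}
$$

The exponent, read off from the logarithm, is the known one [14]. The phase of the amplitude, $4\operatorname{Im}h_0/N$, does not depend on the choice of microscopic scale.

To compare with Ref. [4], we set $u=\infty$ and cut off the $V$ momentum at $\Lambda$, so that $I=\ln(\Lambda/m)$. The constraint $\langle\phi_\alpha^2\rangle=N/g$ gives

$$
\sigma^2-\frac{mI}{2\pi^2N}=\frac1g-\frac1{g_c}\equiv\sigma_0^2 .
$$

The second term comes from the longitudinal propagator $(1-md)/k^2$. The Goldstone self-energy drops out because $\int_{\mathbf l}l^{-4}[(\mathbf l+\mathbf k)^{-2}-k^{-2}]=0$ [4]. With Eq. (2.3) we recover the known relation $m=16\sigma_0^2[1+32I/(3\pi^2N)]$ [1].

Reference [4] finds

$$
\sigma_0^2=\frac{\Delta}{4\pi}\left[1-\frac{\mathcal C}N-\frac{32}{3\pi^2N}\ln\frac{\pi\Lambda}{4\Delta}\right],\qquad \mathcal C=0.5326727 .
$$

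Therefore $m=(4\Delta/\pi)(1-\mathcal C/N)$. Inserting $h_0\simeq2.468924+1.918898i$ in Eq. (1.6) gives Eq. (1.7).

The intermediate result of Ref. [4] is $\omega=i(-4\Delta/\pi+\delta p)$, with

$$
\delta p=-\frac{4\Delta}{\pi N}\left[1-\mathcal C+\frac{F_{\sigma\sigma}+32F_{\sigma\lambda}-256F_{\lambda\lambda}}{256}\right].
$$

Its numerically integrated values of the $F$'s make the last fraction $1.468924+1.918898i$. This equals $h_0-1$ to all digits shown. The two calculations thus agree, and only the sign in the quoted final formula needs to be changed. In units of $\Delta$, the $1/N$ correction increases the decay rate.

## V. Conclusions

We have computed the scalar response and the Higgs pole at order $1/N$ along the whole crossover from the Gaussian to the Wilson–Fisher fixed point. The sharp weak-coupling mode and the universal pole of Ref. [4] are joined by a single trajectory that never touches the imaginary axis. The purely relaxational regime of the $N=\infty$ theory does not survive the first correction.

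The formulas reproduce the static susceptibility, one-loop perturbation theory, the exponents $\nu$ and $\varpi$, and the numerically integrated pole shift of Ref. [4]. None of these was an input to Eq. (3.4).

These are results of the diagrammatic $1/N$ expansion, with the usual assumption that its higher coefficients are finite. We have not computed the $1/N^2$ term. Since $|h_0|\simeq3.1$, the first correction is not small at $N=2$ or $3$, and we do not claim quantitative accuracy there near criticality.

## Appendix A: Integrals

**Angular averages.** The Legendre expansion of $1/|\mathbf k-\mathbf p|$ gives $\langle K_s\rangle=k_</(24p^2k^2k_>^2)$. For $K_x$, put $s=\sqrt{k^2+p^2}$ and $\beta=2kp/s^2$. Then

$$
8p^2k^2s\,\langle K_x\rangle=\int_0^\beta\frac{dt}t\left[\frac1{\sqrt{1-t}}-\frac1{\sqrt{1+t}}\right]
=2\ln\frac{1+\sqrt{1+\beta}}{1+\sqrt{1-\beta}}=2\sinh^{-1}\frac{k_<}{k_>}.
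$$

**The function $L$.** For $|y|<1$,

$$
L(y)=\operatorname{Li}_2(y)-\operatorname{Li}_2(-y)-2\ln y\,\tanh^{-1}y .
\tag{A1}
$$

It obeys $L(y)+L(1/y)=\pi^2/2$. Differentiating the boundaries of the region in $B_{ab}$ gives

$$
\partial_pB_{ab}=\frac{\ln[(p+b)/a]}{p+b-a}+\frac{\ln[(p+a)/b]}{p+a-b}-\frac{\ln[(p+a)(p+b)/ab]}{p+a+b}.
$$

This is the derivative of $L((p+a)/b)+L((p+b)/a)$. The constant is fixed by $B_{ab}(0)=0$.

**The function $J$.** Put $t=\sinh y$, so that $f\,dt=y\,dy$ with $0<y<\theta=\ln(1+\sqrt2)$. Partial fractions in $v=e^y$ give, with $\zeta=\sqrt{1+z^2}$,

$$
\zeta J=\Psi(z-\zeta)-\Psi(z+\zeta)+\Psi\!\left(\frac{1-\zeta}z\right)-\Psi\!\left(\frac{1+\zeta}z\right),
\tag{A2}
$$

$$
\Psi(\xi)=\int_1^{1+\sqrt2}\frac{\ln v\,dv}{v+\xi}=\Big[\ln v\,\ln(1+v/\xi)+\operatorname{Li}_2(-v/\xi)\Big]_1^{1+\sqrt2}.
$$

To find $J(0)=\theta^2/2+\int_0^\theta y\,dy/\sinh y$, substitute $\sinh y\to1/\sinh y$ and integrate by parts. This shows that

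$$
\int_\theta^\infty \frac{y\,dy}{\sinh y}=\theta^2+\int_0^\theta \frac{y\,dy}{\sinh y}.
$$

The two integrals add to $\pi^2/4$, so $J(0)=\pi^2/8$.

For expansions, note that

$$
\zeta\,\partial_z\frac{\zeta}{1+z\sinh y}=-\partial_y\frac{\cosh y}{1+z\sinh y},\qquad
\zeta\,\partial_z\frac{\zeta}{z+\sinh y}=\partial_y\frac{\cosh y}{z+\sinh y}.
$$

Multiply by $y$ and integrate by parts. The boundary terms cancel, leaving

$$
(1+z^2)J'+zJ=\ln z+\frac{1-z}z\ln(1+z).
\tag{A3}
$$

Near $z=0$ this gives

$$
J=\frac{\pi^2}8+z\ln z-\left(\frac34+\frac{\pi^2}{16}\right)z^2-\frac23z^3\ln z+O(z^3).
$$

Near $z=-1$, with $x=1+z$, the coefficient of $\ln x$ in $J$ is $-x-x^2+O(x^3)$.

## Appendix B: Expansions near the scaling limit

**The susceptibility.** Set $a=1$, $x=1+p$ and $\ell=\ln b$, and define

$$
Y=p(\ell+1)-x\ln x,\qquad Z=\tfrac13x^3\ln x-\tfrac19(x^3-1).
$$

Expanding $\partial_pB_{ab}$ and integrating gives

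$$
B_{ab}=\frac{2Y}b+\frac{2p\ell}{b^2}+\frac{2p\ell+\frac23p^3\ell-2Z+p^2}{b^3}+O(\ell/b^4).
$$

Up to terms that vanish as $b\to\infty$, the other ingredients of Eq. (3.4) are

$$
\begin{aligned}
w^2/(b-1)^2&=b^2+(4p+2)b+6p^2+12p+5,\\
w_a^2B_{aa}/(b-1)^2&=(x^2+1)^2\,[2L(x)-\pi^2/2],\\
w_b^2B_{bb}/(b-1)^2&=8bpx^2+16px(p+x)-4p^2x^2,\\
E&=4b^2Y+4b[(4p+2)Y+p\ell]+(32p+8)Y+8p\ell+2p^2+8p^3,\\
A&=p/3-1/2+1/p+(p+1/2)\ell-(p+p^{-2})\ln x,\\
\pi^2U/8+c[J(p)-bJ(p/b)]&=J(p)-\pi^2/8-p\ln p+p\ell .
\end{aligned}
$$

The terms of order $b^2$ and $b$ cancel between $E$ and the $B_{ab}$ term of $\mathcal B$. Their sum is

$$
-(24p^2+16p+12)Y-\left(4p+16p^2+\tfrac43p^3\right)\ell+4Z+8p^3 .
$$

The one remaining term of order $b$ is rewritten using $bx^2=b/d(p)^2-2(p-1)x^2+o(1)$. Adding everything gives Eqs. (3.6) and (3.7).

**The pole.** Through order $r$, with $\ell=-\ln r$, the four lines of Eq. (4.1) are

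$$
\begin{aligned}
&\pi^2\left(4-\frac2r+2r\right),\\
&-4\pi^2(1+r)-\frac8{r^2}+\frac{16}r+\frac{100}9+\frac{148r}9+\ell\left(-\frac8{r^2}+\frac8r+\frac{40}3+\frac{40r}3\right),\\
&\frac8{r^2}-\frac{16}r-\frac{236}9-\frac{40r}9+\ell\left(\frac8{r^2}-\frac8r-\frac{88}3-24r\right),\\
&\pi^2\left(\frac2r+4+3r\right)-12r+16(1+2r)\big[\ell+i\pi(1-\tau)\big].
\end{aligned}
$$

Their sum is $\pi^2$ times Eq. (4.4).
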